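# On correction terms and pairs of reducible Dehn surgeries

Claude

*Autonomous unpublished manuscript*

### Introduction

If $K$ is a nontrivial knot in the 3-sphere, a Dehn surgery on $K$ rarely produces a reducible manifold. The cabling conjecture of González-Acuña and Short [3] predicts that this happens only when $K$ is a torus knot or a cable knot and the slope is that of the cabling annulus. In particular, no knot should have two reducible surgeries. Gordon and Luecke proved that a reducible surgery slope is an integer [4] and that two such slopes are at distance one [6]. Boyer and Zhang [2] recovered the first of these results from their theory of Culler-Shalen seminorms. This leaves open the possibility of a knot with reducible surgeries along two consecutive integers.

In this paper we show that such a pair is severely constrained. With one possible exception, each of the two manifolds is the connected sum of a lens space $L(m,1)$ and an integral homology sphere (Theorem 1.1). It follows that a knot whose determinant exceeds 3 has at most one reducible surgery (Corollary 1.2).

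We do not prove the cabling conjecture, nor do we exclude two reducible surgeries for every knot. Example 6.1 explains why the method stops where it does.

The proof has two parts. The first is combinatorial. From a great web we show that the dual knot represents, in the homology of the lens space summand, the core of a Heegaard solid torus. The second concerns the Fourier transform of the Heegaard Floer correction terms. For two consecutive slopes, both transforms are read from a single Laurent polynomial, whose breadth is at most the even slope. A connected sum decomposition which splits the homology gives this polynomial many zeros, and two such decompositions give it too many.

The paper is organized as follows. Section 1 contains the statements and their relation to earlier work, and Section 2 the results we quote. The two parts of the argument occupy Sections 3 and 4. The theorems are proved in Sections 5 and 6.

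## 1. The main results

Let $K$ be a knot in $S^3$ with exterior $M$, meridian $\mu$ and longitude $\lambda$. For an integer $m$, let $M(m)$ be the Dehn filling of $M$ along $m\mu+\lambda$. We write $L(m,1)$ for the oriented manifold obtained by $m$-surgery on the unknot. Homology has integer coefficients, and $\det K=|\Delta_K(-1)|$.

If a nontrivial knot has two reducible surgeries then, after possibly passing to its mirror image, the slopes are $r$ and $r+1$ for some $r\ge 2$ (Lemma 2.1). Hom, Lidman and Zufelt [8] showed that this cannot happen for L-space knots or for knots of genus at most two. Meier [10] and Bodish and DeYeso [1] used correction terms to restrict reducible surgeries on slice knots, and [1] bounds the slopes in a pair of reducible surgeries on a slice knot. Our main result makes no assumption on the knot.

THEOREM 1.1. *Let $K$ be a nontrivial knot in $S^3$ and suppose that $M(r)$ and $M(r+1)$ are both reducible, where $r\geq 2$. Then*

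(1) *$M(r)\cong L(r,1)\#\Sigma$ for an integral homology sphere $\Sigma$;*

(2) *either $M(r+1)\cong L(r+1,1)\#\Sigma'$ for an integral homology sphere $\Sigma'$, or $r=5$ and $M(6)\cong \mathbf{R}P^3\# Y$ where $H_1(Y)\cong\mathbf Z/3$.*

COROLLARY 1.2. *A nontrivial knot $K$ in $S^3$ has at most one reducible surgery if either*

(1) *$\det K>3$, or*

(2) *no cyclic cover of $S^3$ of degree at least two, branched over $K$, is an integral homology sphere.*

*Proof.* Suppose that $K$ has two reducible surgeries. Both hypotheses are unchanged by taking mirror images, so we may apply Theorem 1.1.

Let $M_k$ be the $k$-fold cyclic cover of $M$ and $B_k$ the corresponding branched cover. Then $H_1(M_k)\cong \mathbf Z\oplus H_1(B_k)$, where the first factor is generated by the meridian $\tilde\mu$ of the branch set, and the lifted longitude $\tilde\lambda$ is null-homologous. If $k$ divides $m$, the $k$-fold cyclic cover of $M(m)$ is the filling of $M_k$ along $(m/k)\tilde\mu+\tilde\lambda$. Its first homology is therefore
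$$\mathbf Z/(m/k)\oplus H_1(B_k).$$
The $r$-fold cyclic cover of $L(r,1)\#\Sigma$ is a connected sum of $r$ copies of $\Sigma$. Hence $H_1(B_r)=0$, which contradicts (2).

Now let $m$ be the even member of $\{r,r+1\}$. By Theorem 1.1, $M(m)=L\#Y$ where $L$ is a lens space of even order $p$ and $q=|H_1(Y)|\in\{1,3\}$. The double cover of $M(m)$ is the sum of the double cover of $L$ and two copies of $Y$. Comparing orders gives $(p/2)q^2=(pq/2)\det K$. Thus $\det K=q\le 3$, which contradicts (1). □

Call a rational homology sphere *split* if it is a connected sum $Y_1\#Y_2$ with $H_1(Y_1)\neq0$ and $H_1(Y_2)\ne 0$. The part of Theorem 1.1 that concerns split manifolds persists under homology cobordism.

THEOREM 1.3. *Let $K$ be any knot in $S^3$ and $r$ a positive integer. Then $M(r)$ and $M(r+1)$ are not both smoothly, integrally homology cobordant to split manifolds.*

## 2. Preliminaries

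LEMMA 2.1 ([4], [5], [6], [11], [15], [16]). *Let $K$ be a nontrivial knot in $S^3$.*

(1) *A reducible surgery slope of $K$ is an integer of absolute value at least two. Two distinct such slopes are consecutive.*

(2) *If $K$ is not hyperbolic, its only possible reducible surgery slope is that of its cabling annulus.*

Suppose now that $K$ is hyperbolic and that $M(m)$ is reducible. Let $J$ be the filling solid torus and $K^*$ its core. Among the essential 2-spheres in $M(m)$ which meet $J$ in meridian disks, choose one, $\widehat P$, for which the number $n$ of disks is minimal. The planar surface $P=\widehat P\cap M$ is essential in $M$. Since $\widehat P$ separates and $M$ is hyperbolic, $n$ is even and $n\geq 4$. Number the disks $u_1,\dots,u_n$ in their order along $K^*$.

Let $\widehat Q$ be a 2-sphere in $S^3$ transverse to $K$ and put $Q=\widehat Q\cap M$. Assume that $Q$ is transverse to $P$ and that each component of $\partial Q$ meets each component of $\partial P$ once. The arcs of $P\cap Q$ are the edges of graphs $G_P\subset\widehat P$ and $G_Q\subset \widehat Q$, whose vertices are the meridian disks. An edge end in $G_Q$ has *label* $x$ if it lies on $\partial u_x$, so each label occurs once at each vertex of $G_Q$.

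Vertices have signs, given by the direction in which the knot crosses the sphere. By the parity rule, an edge joining vertices of $G_Q$ of the same sign has one odd label and one even label. A *Scharlemann cycle* on the labels $1,2$ is the boundary of a disk face of $G_Q$ whose vertices have the same sign and whose corners all lie between the labels $1$ and $2$.

The next lemma combines the great web theorem of Gordon and Luecke [5], [6] with Hoffman's theorem [7] that great $x$-cycles are Scharlemann cycles.

LEMMA 2.2 ([17, Th. 2.3 and Lemma 2.4]). *The sphere $\widehat Q$ and the cyclic numbering of the $u_x$ can be chosen so that $G_Q$ contains a subgraph $\Lambda$, all of whose vertices have the same sign, with the following properties.*

(1) *$\Lambda$ contains a Scharlemann cycle $\sigma$ on the labels $1,2$, of some length $p\ge2$.*

(2) *Every edge end with label $1$ or $2$ at a vertex of $\Lambda$ belongs to an edge of $\Lambda$.*

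(3) *For each $x\geq 3$, exactly one of the edge ends with label $x$ at vertices of $\Lambda$ fails to belong to an edge of $\Lambda$.*

We also use the correction terms $d(Y,\mathfrak s)\in \mathbf Q$ of Ozsváth and Szabó [13]. They are additive under connected sum, change sign with the orientation, and are invariant under smooth integral homology cobordism.

For $m>0$, the $\mathrm{Spin}^c$ structures on $M(m)$ have a standard labelling by $\mathbf Z/m$, in which adding $1$ corresponds to adding the Poincaré dual of $[\mu]$ ([14]; see also [8, §2.1]). For $i\in\mathbf Z/m$, let $\|i\|$ be the least absolute value of an integer representing $i$. The correction terms of $L(m,1)$ form the even function $D_m$ on $\mathbf Z/m$ given by
$$D_m(i)=\frac{(2i-m)^2}{4m}-\frac14,\qquad 0\le i\le m .$$

LEMMA 2.3 ([12, Prop. 1.6 and Lemma 2.4]). *For each knot $K$ in $S^3$ there are integers $V_0\ge V_1\ge V_2\geq\cdots\ge0$ such that*
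$$d(M(m),i)=D_m(i)-2V_{\|i\|}$$
*for all $m>0$ and $i\in\mathbf Z/m$.*

We record that
$$D_m(i+1)-D_m(i)=\frac{2i+1-m}{m},\qquad 0\le i<m. \tag{2.4}$$

## 3. The dual knot and the lens space summand

The edge count in the following proof is the one Zufelt used to show that $p$ divides the number of vertices of $\Lambda$ [17, Prop. 3.1]. We draw a homological conclusion from it.

PROPOSITION 3.1. *Let $K$ be hyperbolic and suppose that $M(m)$ is reducible. Then $M(m)=L\#Y$, where $L$ is a lens space of order at least two and the component of $[K^*]$ in $H_1(L)$ is the class of a core of a genus one Heegaard splitting of $L$.*

*Proof.* Let $\Lambda$ and $\sigma$ be as in Lemma 2.2, and let $E$ be the face bounded by $\sigma$. Since $P$ is incompressible, we may alter the interior of $E$ so that it misses $P$. Let $H$ be the part of $J$ between $u_1$ and $u_2$, and let $X$ be the closure of the side of $\widehat P$ which contains $H$ and $E$.

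The curve $\partial E$ runs $p$ times over $H$, always in the same direction. Hence a regular neighbourhood $N$ of $\widehat P\cup H\cup E$ in $X$ is a twice-punctured lens space $L$ of order $p$. Its second boundary sphere meets $J$ in $n-2$ meridian disks, and so bounds a ball by the minimality of $n$. This ball cannot contain $N$, so it is the closure of $X\setminus N$.

Thus $X$ is a once-punctured copy of $L$, and $M(m)=L\#Y$. The union of $H$ and the ball which caps off $X$ is a Heegaard solid torus of $L$. Under the identification $H_1(L)=H_1(X,\partial X)$, its core has the class of the arc $K^*\cap H$.

The component of $[K^*]$ in $H_1(L)$ is represented by $K^*\cap X$. This consists of $K^*\cap H$ and of arcs $k_x$ running from $u_x$ to $u_{x+1}$, for $x=3,5,\dots,n-1$. We must therefore show that $\sum_x[k_x]=0$ in $H_1(X,\partial X)$.

The $p$ edges of $\sigma$ cut the annulus $\widehat P\setminus\operatorname{int}(u_1\cup u_2)$ into disks $R_1,\dots,R_p$. Let $o_j$ and $e_j$ be the numbers of vertices $u_x$, $x\geq3$, in $R_j$ with $x$ odd and even respectively.

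*Claim.* $o_j=e_j$ for each $j$.

*Proof of the claim.* Let $v$ be the number of vertices of $\Lambda$, and let $\Gamma\subset G_P$ consist of all the vertices of $G_P$ together with the edges of $\Lambda$. By Lemma 2.2, $u_1$ and $u_2$ have valence $v$ in $\Gamma$, while every other vertex has valence $v-1$.

Let $a_j$ and $b_j$ count the ends at $u_1$ and $u_2$ of those edges of $\Gamma$ which lie in $R_j$ and are not edges of $\sigma$. Then
$$0\le a_j,\,b_j\le v-p\le v-2 .$$
Each edge of $\Gamma$ joins an odd vertex to an even one. Counting the edges inside $R_j$ in two ways gives
$$(v-1)o_j+a_j=(v-1)e_j+b_j .$$
As $|a_j-b_j|<v-1$, it follows that $o_j=e_j$. □

Remove a small open neighbourhood of $H\cup E$ from $X$. What remains is a ball $B$, since it is obtained from the ball $\overline{X\setminus N}$ by attaching collars of the disks $R_j$. It contains all the arcs $k_x$.

Choose a point of $B$ and, for each $j$, a path $\alpha_j$ in $B$ from this point to $R_j$. If $k_x$ runs from $R_i$ to $R_j$, then it is homologous modulo $\partial X$ to $\alpha_j-\alpha_i$, because $B$ is simply connected. Hence $\sum_x[k_x]$ is represented by $\sum_j(e_j-o_j)\alpha_j$, which is zero by the claim. □

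COROLLARY 3.2. *Let $K$ be hyperbolic and $m>0$. If $M(m)$ is reducible but not split, then $M(m)\cong L(m,1)\#\Sigma$ for an integral homology sphere $\Sigma$, and*
$$V_0=V_1=\dots=V_{\lfloor m/2\rfloor}.$$

*Proof.* Since $M(m)$ is not split, the summand $Y$ of Proposition 3.1 is a homology sphere $\Sigma$, and $L$ has order $m$. The slope is integral, so $K^*$ is isotopic to $\mu$ in $M(m)$.

Regard the Heegaard solid torus of Proposition 3.1 as the exterior of an unknot. This presents the oriented manifold $L$ as $m/s$-surgery on the unknot, for some $s$, in such a way that $[\mu]$ corresponds to the meridian of the unknot. The self-linking number of the meridian in $m/s$-surgery on any knot in $S^3$ is $-s/m\in\mathbf Q/\mathbf Z$. Computing it in both descriptions gives $s\equiv1\pmod m$. Hence $L=L(m,1)$, with the meridian classes corresponding.

The resulting identification of $\mathrm{Spin}^c$ structures has the form $i\mapsto \pm(i+c)$. Since $D_m$ is even, Lemma 2.3 and additivity give
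$$D_m(i)-2V_{\|i\|}=D_m(i+c)+d(\Sigma)\qquad\text{for all } i. \tag{3.3}$$
Modulo $2\mathbf Z$, formula (2.4) holds for every integer $i$. Subtracting (3.3) at $i$ from (3.3) at $i+1$ therefore shows that $2c/m\in2\mathbf Z$. Thus $c\equiv0\pmod m$, and (3.3) says that $V_{\|i\|}$ is independent of $i$. □

## 4. Correction terms and roots of unity

For $h\ge1$ define
$$\Psi_h(t)=1+(t-2+t^{-1})\sum_{|i|<h}(V_{|i|}-V_h)\,t^i .$$
This is modelled on the usual expression for the Alexander polynomial in terms of its torsion coefficients. The exponents of $\Psi_h$ lie in $[-h,h]$, and $\Psi_h(1)=1$.

LEMMA 4.1. *The polynomial $\Psi_h$ has at most $2h$ zeros in $\mathbf C^*$. If $h\geq3$ and it has $2h$ distinct zeros, then their sum is a real number which is at most $1$.*

*Proof.* The first assertion holds because $t^h\Psi_h$ is a nonzero polynomial of degree at most $2h$.

Put $c_i=V_i-V_h$. For $h\ge 3$, the coefficients of $t^h$ and $t^{h-1}$ in $\Psi_h$ are $c_{h-1}$ and $c_{h-2}-2c_{h-1}$. If there are $2h$ zeros, then $c_{h-1}>0$ and their sum is $2-c_{h-2}/c_{h-1}$. This is at most $1$ since $c_{h-2}\ge c_{h-1}$. □

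The next lemma is the analogue for correction terms of the surgery formula for Reidemeister torsion. Its usefulness is that one polynomial serves three consecutive slopes.

LEMMA 4.2. *Let $m\in\{2h-1,2h,2h+1\}$ and let $\zeta\ne1$ be an $m$-th root of unity. Then*
$$(\zeta-2+\zeta^{-1})\sum_{i\in\mathbf Z/m}d(M(m),i)\,\zeta^i=-2\Psi_h(\zeta).$$

*Proof.* By (2.4), the second difference $D_m(i+1)-2D_m(i)+D_m(i-1)$ equals $2/m$ when $i\ne0$ in $\mathbf Z/m$, and equals $2/m-2$ when $i=0$. Since $\sum_{i\in\mathbf Z/m}\zeta^i=0$, we obtain
$$(\zeta-2+\zeta^{-1})\sum_{i\in\mathbf Z/m}D_m(i)\zeta^i=-2 .$$
The integers $i$ with $|i|<h$ represent distinct classes in $\mathbf Z/m$ and satisfy $\|i\|=|i|$. Every remaining class has $\|i\|=h$. Hence
$$\sum_{i\in\mathbf Z/m}V_{\|i\|}\zeta^i=\sum_{i\in\mathbf Z/m}(V_{\|i\|}-V_h)\zeta^i=\sum_{|i|<h}(V_{|i|}-V_h)\zeta^i .$$
The result now follows from Lemma 2.3. □

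For coprime integers $a,b\ge2$ set
$$Z(a,b)=\{\zeta\in\mathbf C\mid \zeta^{ab}=1,\ \zeta^a\neq1,\ \zeta^b\ne1\}.$$
By inclusion and exclusion,
$$|Z(a,b)|=(a-1)(b-1)\qquad\text{and}\qquad\sum_{\zeta\in Z(a,b)}\zeta=0-0-0+1=1. \tag{4.3}$$

LEMMA 4.4. *Let $m\in\{2h-1,2h,2h+1\}$. Suppose that $M(m)$ is smoothly, integrally homology cobordant to $Y_1\#Y_2$, where $|H_1(Y_1)|=a\ge2$ and $|H_1(Y_2)|=b\geq 2$. Then $m=ab$, the integers $a$ and $b$ are coprime, and $\Psi_h$ vanishes on $Z(a,b)$.*

*Proof.* The first two assertions hold because $H_1(Y_1)\oplus H_1(Y_2)\cong\mathbf Z/m$.

The cobordism identifies the sets of $\mathrm{Spin}^c$ structures on its ends, compatibly with the action of second cohomology. Hence the restriction to $Y_1$ of the structure labelled $i$ depends only on $i$ modulo $a$, and its restriction to $Y_2$ depends only on $i$ modulo $b$. By additivity,
$$d(M(m),i)=d_1(i)+d_2(i),$$
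where $d_1$ has period $a$ and $d_2$ has period $b$.

Let $\zeta\in Z(a,b)$. The sum $\sum_i d_1(i)\zeta^i$ is unchanged on multiplication by $\zeta^a\neq 1$, so it is zero. Similarly $\sum_i d_2(i)\zeta^i=0$. Lemma 4.2 gives $\Psi_h(\zeta)=0$. □

## 5. Proof of Theorem 1.3

Suppose that both $M(r)$ and $M(r+1)$ are homology cobordant to split manifolds. Write $2h$ for the even slope and $m=2h\pm1$ for the odd one. By Lemma 4.4 there are coprime factorizations $2h=ab$ and $m=a'b'$, with $a,b\ge2$ and $a',b'\ge3$, such that $\Psi_h$ vanishes on $Z(a,b)\cup Z(a',b')$. These two sets are disjoint since $2h$ and $m$ are coprime. Thus Lemma 4.1 gives
$$(a-1)(b-1)+(a'-1)(b'-1)\le2h. \tag{5.1}$$

The inequalities $(a-2)(b-2)\ge0$ and $(a'-3)(b'-3)\ge0$ imply that
$$(a-1)(b-1)\ge h-1\qquad\text{and}\qquad (a'-1)(b'-1)\ge\frac{2m}3-2 .$$
Substituting in (5.1) yields $2m\le3h+9$. As $h\le(m+1)/2$, we deduce that $m\le21$.

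Neither slope is a prime power, so $(2h,m)$ is one of $(14,15)$, $(20,21)$ and $(22,21)$. For $(20,21)$ the left side of (5.1) is $12+12>20$, which is impossible.

In the other two cases the left side is $6+8=14$ and $10+12=22$, so equality holds in (5.1). Then $\Psi_h$ has $2h$ distinct zeros, namely the elements of $Z(a,b)\cup Z(a',b')$. By (4.3) their sum is $2$, contrary to Lemma 4.1. This completes the proof of Theorem 1.3. □

## 6. Proof of Theorem 1.1

Suppose that $M(r)$ and $M(r+1)$ are reducible. By Lemma 2.1 (2), $K$ is hyperbolic. If neither manifold is split, the theorem follows from Corollary 3.2. They are not both split, by Theorem 1.3. We may therefore assume that exactly one is split.

Let $2h$ be the even slope. By Lemma 4.4, $\Psi_h$ has a zero. If the slope of the nonsplit manifold were $2h$ or $2h+1$, then Corollary 3.2 would give $V_0=\dots=V_h$, and so $\Psi_h=1$. Hence $r=2h-1$, the manifold $M(r)$ is not split, and $M(2h)$ is split. In particular $h\ge3$, and Corollary 3.2 proves part (1) of the theorem.

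The same corollary gives $V_0=\dots=V_{h-1}$. Putting $s=V_{h-1}-V_h$, we have
$$\Psi_h(t)=1+s\,(t-2+t^{-1})\sum_{|i|<h}t^i .$$
The primitive $2h$-th root of unity $\zeta=e^{\pi \sqrt{-1}/h}$ is a zero of $\Psi_h$, by Lemma 4.4. Since $\sum_{|i|<h}\zeta^i=-\zeta^h=1$, this says that
$$s\,\bigl(2-2\cos(\pi/h)\bigr)=1 .$$
Thus the algebraic integer $2\cos(\pi/h)$ is rational, and so is an integer. As $h\ge3$, it follows that $h=3$. Therefore $r=5$.

It remains to identify the lens space summand $L$ of $M(6)$ given by Proposition 3.1. Since $M(6)$ is split, uniqueness of the prime decomposition shows that $L$ has order $2$ or $3$.

Suppose that the order is $3$. The $\mathrm{Spin}^c$ structures labelled $0$ and $2$ differ by a class of order three, so they agree on the complementary summand. The difference of their correction terms is then a difference of two correction terms of $\pm L(3,1)$, and so is $0$ or $\pm\frac23$. On the other hand $V_0=V_2$, so Lemma 2.3 gives
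$$d(M(6),0)-d(M(6),2)=D_6(0)-D_6(2)=\tfrac54+\tfrac1{12}=\tfrac43 .$$
This contradiction shows that $L=\mathbf RP^3$ and completes the proof of Theorem 1.1. □

*Example* 6.1. The cases which remain in Theorem 1.1 cannot be removed by the correction terms of the two surgeries alone. If $K$ is slice, then every $V_i$ vanishes, so $M(m)$ has the correction terms of $L(m,1)$ for each $m>0$.

The $(2,3)$-cable of the right-handed trefoil is an L-space knot with Alexander polynomial $t^3-t^2+1-t^{-2}+t^{-3}$, so $(V_0,V_1,V_2,V_3)=(1,1,1,0)$. Its 6-surgery is the sum of $\mathbf RP^3$ and a manifold with first homology $\mathbf Z/3$. Its 5-surgery is irreducible, but has the correction terms of the sum of $L(5,1)$ and a suitably oriented Poincaré sphere.

Question 6.2. Can surgery on a hyperbolic knot in $S^3$ yield $L(m,1)\#\Sigma$, where $m\geq 2$ and $\Sigma\neq S^3$ is an integral homology sphere? By Theorem 1.1 (1), a negative answer would imply that no knot has two reducible surgeries.
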